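\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\inv}{\mathsf{inv}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the Ray--Spinka characterizations of amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ray and Spinka characterized amenability through the stochastic domination and finitary coding properties of two processes: the plus state of the low-temperature Ising model and the union of the infinite clusters of high-density Bernoulli percolation. We give a short proof of their five main theorems.

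All the statements about nonamenable graphs come from one construction, which samples a gas of clusters with small weights by working inside the finite components of a subcritical percolation. A bootstrap rule turns Bernoulli percolation into such a gas, and two Ising measures are compared by deleting minus clusters independently. The proof also shows that their coding theorem for percolation needs no assumption on the number of ends or on the uniqueness threshold.
\end{abstract}

\section{Introduction}

Whether a graph is amenable can often be read off from the behavior of random processes on it, and percolation and the Ising model have supplied many criteria of this kind \cite{JS,LP}. Ray and Spinka \cite{RS} found further criteria by asking two questions about a process: does it dominate a product measure, and can it be computed locally from independent labels? In this article we give a short proof of the five main theorems of their paper, and we remove a geometric hypothesis from the last of them.

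Throughout, $G$ is a graph with a countable vertex set $V$ and degrees at most $\Delta<\infty$. For a finite $S\subset V$, let $\partial_eS$ be the set of edges leaving $S$. The \textbf{edge Cheeger constant} is
\[ h_e:=\inf_{0<|S|<\infty}\frac{|\partial_eS|}{|S|}. \]
The graph is \textbf{amenable} if $h_e=0$ and \textbf{nonamenable} if $h_e>0$.

Let $X$ and $Y$ be random subsets of $V$. A \textbf{monotone coupling} is a coupling in which $X\supset Y$ almost surely. If one exists, then $X$ \textbf{stochastically dominates} $Y$, written $X\ge_{st}Y$. By Strassen's theorem, this is equivalent to having $\E f(X)\ge\E f(Y)$ for all bounded measurable increasing $f$. If some monotone coupling is preserved by every automorphism of $G$, then $X$ \textbf{invariantly dominates} $Y$. Write $\nu_s$ for the product measure of density $s$. Let $p(X)$ be the supremum of those $s$ for which $X\ge_{st}\nu_s$, and let $p_\inv(X)$ be the corresponding supremum for invariant domination.

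The first theorem concerns the set $\omega^\infty$ of vertices that lie in infinite open clusters of a percolation configuration $\omega$.

\begin{thm}\label{thm:perc-dom}
Let $\omega$ be Bernoulli site or bond percolation on $G$ with parameter $p$.
\begin{itemize}
\item For amenable $G$, we have $p(\omega^\infty)=0$ whenever $p<1$.
\item For nonamenable $G$, we have $\lim_{p\to1}p_\inv(\omega^\infty)=1$.
\end{itemize}
\end{thm}

The next two theorems concern the \textbf{plus state} $\mu^+_\beta$ of the Ising model. This is the weak limit, as finite sets $\Lambda$ increase to $V$, of the measures on $\{-,+\}^V$ under which the set of minuses is a subset $A$ of $\Lambda$, chosen with probability proportional to $e^{-2\beta|\partial_eA|}$. In statements about domination, a spin configuration stands for its set of pluses.

\begin{thm}\label{thm:ising-dom}
Suppose that all connected components of $G$ are infinite.
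\begin{itemize}
\item For amenable $G$, we have $\lim_{\beta\to\infty}p(\mu^+_\beta)=0$.
\item For nonamenable $G$, we have $\lim_{\beta\to\infty}p_\inv(\mu^+_\beta)=1$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:order}
Suppose that $G$ has no isolated vertices.
\begin{itemize}
\item For amenable $G$, the relation $\mu^+_{\beta_1}\ge_{st}\mu^+_{\beta_2}$ forces $\beta_1=\beta_2$.
\item For nonamenable $G$, the measure $\mu^+_{\beta_1}$ invariantly dominates $\mu^+_{\beta_2}$ whenever $\beta_1>\beta_2\ge\beta_0$, where $\beta_0:=4\log\Delta/h_e$.
\end{itemize}
\end{thm}

These two theorems answered questions of Liggett and Steif \cite{LS}. Isolated vertices are not excluded in the statement of Theorem~\ref{thm:order} in \cite{RS}, but they must be: adding one makes any graph amenable and has no effect on whether the plus states are comparable.

We turn to codings. A process is a \textbf{finitary factor of an i.i.d.\ process} if it has the law of $\varphi(\xi)$, where $\xi=(\xi_v)_{v\in V}$ is i.i.d., $\varphi$ is measurable and commutes with the automorphisms of $G$, and each $v$ has an almost surely finite \textbf{coding radius}. By this we mean a stopping time $R_v$, for the filtration that reveals $\xi$ in growing balls around $v$, such that the labels within distance $R_v$ of $v$ determine $\varphi(\xi)_v$.

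\begin{thm}\label{thm:ising-ffiid}
If $G$ is nonamenable and $\beta\ge\beta_0$, then $\mu^+_\beta$ is a finitary factor of an i.i.d.\ process.
\end{thm}

\begin{thm}\label{thm:perc-ffiid}
If $G$ is nonamenable and $\omega$ is Bernoulli site percolation with $p$ close enough to $1$, then $\omega^\infty$ is a finitary factor of an i.i.d.\ process.
\end{thm}

In both theorems the coding radii have exponential tails, uniformly in $v$. In \cite{RS} these theorems are stated for quasi-transitive graphs, and the second requires in addition that $G$ has infinitely many ends or that its uniqueness threshold satisfies $p_u<1$.

\subsection{Outline of proofs and perspectives}

The proofs in \cite{RS} use several sets of tools. Domination is obtained from a Holley-type condition for a diluted process, and separate arguments make the couplings invariant. The codings use a bounding chain, which is compared with a model of disease spreading. Theorem~\ref{thm:order} uses Shearer's measure and the theory of lattice gases with negative fugacities. Theorem~\ref{thm:perc-ffiid} has one proof for one-ended graphs and another for graphs with infinitely many ends. We replace these by the following three steps, in which all computations are with finite sums.

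The first step is a construction for any gas of clusters whose weights are exponentially small in their volume (Theorem~\ref{thm:general}). We enlarge the occupied set by a sparse Bernoulli set and run heat-bath dynamics for the enlarged set from the past. Most updates vacate their site whatever the current state is. The others form finite clusters in space-time, and each such cluster can be evaluated on its own. This gives a finitary coding and an invariant monotone coupling together.

The ingredients of this step are not new. Dilution goes back to \cite{LSS}, and codings by coupling from the past to \cite{PW,BS,HS}. Their combination, the space-time graph we use and the final resampling on finite components all appear in \cite[Section~4]{RS}; see \cite{Sp} for a later application. Our simplification is to define the process directly on the finite space-time clusters, in the spirit of \cite{FFG,LuS}, and to identify its law by comparison with a finite Markov chain. No dynamics in infinite volume and no bounding chain are then needed.

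The second step handles percolation. Membership in $\omega^\infty$ is not a local property, which is the source of the case distinctions in \cite{RS}. We let the closed sites grow under a majority rule for the $r$-step random walk. A single spectral inequality shows that this rule swallows every finite open cluster, yet enlarges a finite set by only a bounded factor. The grown set is therefore a gas of the above kind. The bound on growth is a version of the perimeter argument in bootstrap percolation, which Balogh, Peres and Pete \cite{BPP} applied to nonamenable graphs; see \cite{CFKR} for spectral versions on expanders. For graphs with infinitely many ends, \cite{RS} also passes to a subset of $\omega^\infty$ with a Markov property, but that subset relies on balls disconnecting the graph.

The third step compares two temperatures. Ray and Spinka add minus clusters to the colder configuration, and the added clusters must follow a delicate dependent law. We instead delete minus clusters from the warmer configuration. The factor attached to each cluster is the one in \cite{RS}, but in this direction the deletions can be independent, and the FKG inequality finishes the comparison.

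Apart from Strassen's theorem, we use only the FKG inequality and Cheeger's inequality, both stated where they are needed. We use no result of \cite{RS}, and we do not revisit its auxiliary criteria or its extensions to external fields.

\bigskip\noindent\textbf{Organization.}
Section~\ref{sec:coding} gives the general construction and deduces Theorems~\ref{thm:perc-dom}, \ref{thm:ising-dom}, \ref{thm:ising-ffiid} and~\ref{thm:perc-ffiid}. Theorem~\ref{thm:order} is proved in Section~\ref{sec:order}, and Section~\ref{sec:open} lists some questions.

\bigskip\noindent\textbf{Notation.}
We write $B_r(v)$ for the ball of radius $r$ around $v$. In a graph with degrees at most $d$, a vertex lies in at most $d^{2n}$ connected sets of size $n$, since each is the range of a walk of $2n-2$ steps from that vertex. When $G$ is amenable, we fix finite connected sets $S_n$ with $|\partial_eS_n|/|S_n|\to0$. These exist because the ratio for a set is a weighted average of the ratios for its components.

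\section{Finitary codings and stochastic domination}\label{sec:coding}

Let $H$ be a graph on $V$ with degrees at most $d\ge1$. In the applications, $H$ is $G$ or a power of $G$. Until the end of Section~\ref{sec:proof}, adjacency, distances and components refer to $H$.

A \textbf{configuration} is an element $x\in\{0,1,2\}^V$. We write $\supp x:=\{v:x_v\ne0\}$ and $|x|:=|\supp x|$. A \textbf{weight} is a function $w\ge0$ on finitely supported configurations such that $w(0)=1$ and
\begin{equation}\label{eq:mult}
w(x+y)=w(x)w(y)\qquad\text{whenever }\dist(\supp x,\supp y)\ge2.
\end{equation}
It is \textbf{$\delta$-small} if $w(x)\le\delta^{|x|}$ for all $x$. An \textbf{approximating sequence} for a $\delta$-small weight $w$ is a sequence of $\delta$-small weights $w_k$, each nonzero on only finitely many configurations, such that for every $x$ we have $w_k(x)=w(x)$ for all large $k$.

\begin{thm}\label{thm:general}
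Let $0<\eps\le\frac1{6d}$, set $\delta:=\frac{\eps}{12d^2}$, and let $w$ be a $\delta$-small weight. There are an i.i.d.\ process $\xi$ and a random configuration $X=\varphi(\xi)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item The map $\varphi$ commutes with every automorphism of $H$ that preserves $w$.
\item We have $\supp X\subset\{v:\xi_v\in I\}$, where $I$ is a fixed set with $\P(\xi_v\in I)=\eps$.
\item For each $v$ there is a stopping time $R_v$, with $\P(R_v>k)\le2^{-k}$ for all $k\ge 0$, such that the labels in $B_{R_v}(v)$ determine the component of $v$ in $\supp X$ and the values of $X$ on it. This component is finite (and empty if $X_v=0$).
\item For every approximating sequence $(w_k)$, the probability measures proportional to $w_k$ converge weakly to the law of $X$.
\end{enumerate}
\end{thm}

If $H$ and $w$ are preserved by the automorphisms of $G$, then (a) and (b) show that $V\setminus\supp X$ invariantly dominates $\nu_{1-\eps}$.

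\subsection{Dilution}\label{sec:dilution}

Set $\eta:=\eps/2$. For a finite $K\subset V$, define a probability measure on configurations supported in $K$ by
\[ \pi_K(x):=\frac{w(x)\eta^{-|x|}}{\Xi(K)},\qquad\text{where}\quad \Xi(K):=\sum_{\supp x\subset K}w(x)\eta^{-|x|}. \]
By \eqref{eq:mult}, $\pi_K$ is the product of the measures $\pi_L$ over the components $L$ of $K$. Also by \eqref{eq:mult}, the probability that the restriction of $x$ to the component of $v$ in $\supp x$ is a given configuration $y$ is at most $w(y)\eta^{-|y|}$, because $x\mapsto x-y$ is injective. Summing over $y\neq0$ gives
\begin{equation}\label{eq:peierls}
\pi_K(x_v\ne0)\le\sum_{n\ge1}d^{2n}2^n(\delta/\eta)^n=\sum_{n\ge1}3^{-n}=\frac12.
\end{equation}

Fix a finite $\Lambda\subset V$. Choose a configuration $x$ supported in $\Lambda$ with probability proportional to $w(x)$, and let $K$ be the union of $\supp x$ and an independent Bernoulli subset of $\Lambda$ of density $\eta$. A pair $(x,K)$ with $\supp x\subset K\subset\Lambda$ has probability proportional to $w(x)\eta^{|K|-|x|}(1-\eta)^{-|K|}$. Thus $K$ has law
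\[ \rho(K)\propto\Big(\frac\eta{1-\eta}\Big)^{|K|}\,\Xi(K), \]
and $x$ has law $\pi_K$ given $K$. Since $\Xi(K\setminus\{v\})/\Xi(K\cup\{v\})=\pi_{K\cup\{v\}}(x_v=0)$, the conditional probability under $\rho$ that $v\in K$, given $K\setminus\{v\}$, is
\begin{equation}\label{eq:q}
q_v(K):=\frac{\eta}{\eta+(1-\eta)\,\pi_{K\cup\{v\}}(x_v=0)}.
\end{equation}
This formula does not involve $\Lambda$, and it has two properties:
\begin{itemize}
\item $q_v(K)\le2\eta=\eps$, by \eqref{eq:peierls}.
\item $q_v(K)$ depends only on the component of $v$ in $K\cup\{v\}$ and on the weights of configurations supported in that component.
\end{itemize}

\subsection{The construction of the finitary factor}\label{sec:construction}

Let $\xi_v:=(T_v,W_v,(U_{v,n})_{n\le0})$, where all the variables are independent and uniform on $[0,1]$. For an integer $n\le0$, we call $(v,n)$ an \textbf{update} of $v$, taking place at time $n+T_v$. Almost surely these times are distinct. Two updates $(u,m)$ and $(v,n)$ are \textbf{linked} if $u$ is adjacent to $v$ and $|m-n|\le1$. At a time between $n$ and $n+1$, the latest update of every vertex has index $n$ or $n-1$. Hence,
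\begin{equation}\label{eq:linked}
\text{at any time, the latest updates of two adjacent vertices are linked.}
\end{equation}

An update $(v,n)$ is \textbf{active} if $U_{v,n}\le\eps$. An \textbf{active cluster} is a connected component of the graph of active updates and their links. Each update has at most $3d$ links, so
\begin{equation}\label{eq:paths}
\P\big(\text{a self-avoiding path of $k+1$ active updates starts at }(v,n)\big)\le(3d\eps)^k\le2^{-k}.
\end{equation}
In particular, all active clusters are almost surely finite.

We now give every update an \textbf{outcome} in $\{0,1\}$. Inactive updates have outcome $0$. In each active cluster $C$, go through the updates in chronological order, and give $(v,n)$ the outcome
\[ \1\{U_{v,n}\le q_v(K^C_{v,n})\}. \]
Here $K^C_{v,n}$ is the set of vertices $u\ne v$ whose latest update before time $n+T_v$ belongs to $C$ and has outcome $1$. Define
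\[ Z:=\{v:(v,0)\text{ has outcome }1\}. \]
If $K$ is a component of $Z$, then $K\times\{0\}$ lies in a single active cluster, so $K$ is finite.

Finally, let $X$ vanish outside $Z$, and let it be an independent sample from $\pi_K$ on each component $K$ of $Z$. To draw the sample, order $K$ according to $T$, order $\{0,1,2\}^K$ lexicographically, and apply the quantile function of $\pi_K$ to $W_u$, where $u$ is the first vertex of $K$.

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

The construction refers only to $H$, $w$ and $\xi$, which gives (a). Item (b) holds because $\supp X\subset Z\subset\{v:U_{v,0}\le\eps\}$.

For (c), let $C$ be the active cluster of $(v,0)$, taken to be empty if this update is inactive. Let $F$ be the set of vertices that occur in $C$. The component of $v$ in $Z$, and the values of $X$ on it, are determined by $C$ and the labels on $F$. Let $R_v$ be the least $k\ge0$ such that $F\subset B_{k-1}(v)$, where $B_{-1}(v):=\emptyset$. This is a stopping time, the labels in $B_{R_v}(v)$ determine $C$, and $\P(R_v>k)\le2^{-k}$ by \eqref{eq:paths}.

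For (d), choose finite sets $\Lambda_k\uparrow V$ such that $w_k$ vanishes on configurations not supported in $\Lambda_k$. Let $\rho^k$, $q^k$ and $\pi^k$ be the objects of Section~\ref{sec:dilution} for $w_k$ and $\Lambda_k$. Start from a sample of $\rho^k$ that is independent of $\xi$, and perform the updates $(u,n)$ with $u\in\Lambda_k$ and $-k\le n\le0$ in chronological order. When the current set is $K$, the update $(u,n)$ puts $u$ in the set if $U_{u,n}\le q^k_u(K)$ (outcome $1$) and leaves it out otherwise (outcome $0$). Given $T$, each step preserves $\rho^k$, so the final set $Z^k$ has law $\rho^k$. Obtain $X^k$ from $Z^k$ as we obtained $X$ from $Z$, using $\pi^k$ in place of $\pi$. By Section~\ref{sec:dilution}, the law of $X^k$ is proportional to $w_k$. It therefore suffices to show that, for each $v$, almost surely $X^k_v=X_v$ for all large $k$.

Let $C$ and $F$ be as above. Take $k$ so large that $v\in\Lambda_k$, that $C\subset\Lambda_k\times\{-k+1,\dots,0\}$, and that $w_k=w$ on all configurations supported in $F$. We claim that every $(u,n)\in C$ has the same outcome in the finite chain as in the construction, and we argue by induction in time. Let $K$ be the state of the chain just before $(u,n)$. By the induction hypothesis, $K^C_{u,n}$ consists of those vertices of $K\setminus\{u\}$ whose latest update is in $C$. Since $n>-k$, every vertex of $\Lambda_k$ has already been updated. Since $q^k\le\eps$, the latest update of every vertex of $K$ was active. By \eqref{eq:linked}, any path in $K\cup\{u\}$ starting at $u$ thus gives a path of active updates starting at $(u,n)$, and this path lies in $C$. So $u$ has the same component in $K\cup\{u\}$ as in $K^C_{u,n}\cup\{u\}$, and this component is contained in $F$. Hence $q^k_u(K)=q_u(K^C_{u,n})$, which proves the claim.

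The same reasoning after the last update shows that $v$ has the same component in $Z^k$ as in $Z$. This component is contained in $F$, so $X^k_v=X_v$. \qed

\subsection{Plus state of the Ising model -- Proof of Theorems~\ref{thm:ising-dom} and~\ref{thm:ising-ffiid}}\label{sec:ising}

Suppose first that $G$ is nonamenable, and note that this forces $\Delta\ge3$. Take $H:=G$ and $d:=\Delta$. Define
\begin{equation}\label{eq:ising-weight}
w(\1_A):=e^{-2\beta|\partial_eA|}\qquad\text{for finite }A\subset V,
\end{equation}
and let $w$ vanish on configurations that take the value $2$. This is an invariant $e^{-2\beta h_e}$-small weight. Its restrictions to finite sets $\Lambda_k\uparrow V$ form an approximating sequence, so the set $\supp X$ in Theorem~\ref{thm:general} has the law of the set of minuses under $\mu^+_\beta$. The theorem applies with $\eps:=12\Delta^2e^{-2\beta h_e}$ whenever $\beta\ge\beta_0$, since then $\eps\le12\Delta^{-6}\le\frac1{6\Delta}$. This proves Theorem~\ref{thm:ising-ffiid}, and it gives
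\[ p_\inv(\mu^+_\beta)\ge1-12\Delta^2e^{-2\beta h_e}\qquad\text{for }\beta\ge\beta_0, \]
which proves the second item of Theorem~\ref{thm:ising-dom}.

For the first item, let $S\subset V$ be finite. For $\tau\in\{-,+\}^S$, let $N(\tau)$ be the number of edges within $S$ whose endpoints have different spins, and set $\Psi_S(\beta):=\sum_\tau e^{-2\beta N(\tau)}$. Given the spins outside $S$, the probability of $\tau$ is proportional to $e^{-2\beta N(\tau)}$ times a factor in $[e^{-2\beta|\partial_eS|},1]$. Hence, for either sign $\varsigma$,
\begin{equation}\label{eq:constant}
\big|\log\mu^+_\beta(\sigma_S\equiv\varsigma)+\log\Psi_S(\beta)\big|\le2\beta|\partial_eS|.
\end{equation}
If $S$ is connected, then counting only the edges of a spanning tree gives $\Psi_S(\beta)\le2(1+e^{-2\beta})^{|S|}$. So if $G$ is amenable and $\mu^+_\beta\ge_{st}\nu_s$, then
\[ (1-s)^{|S_n|}\ge\mu^+_\beta(\sigma_{S_n}\equiv-)\ge\tfrac12e^{-2\beta|\partial_eS_n|}(1+e^{-2\beta})^{-|S_n|}. \]
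As $G$ has no finite components, $|\partial_eS_n|\ge1$, and so $|S_n|\to\infty$. Taking $|S_n|$-th roots yields $p(\mu^+_\beta)\le(1+e^{2\beta})^{-1}$, which tends to $0$. \qed

\subsection{Infinite clusters of Bernoulli percolation -- Proof of Theorems~\ref{thm:perc-dom} and~\ref{thm:perc-ffiid}}

Suppose first that $G$ is amenable and $p<1$. If all edges leaving $S_n$ are closed, or in the site model all their outer endpoints, then $S_n$ is disjoint from $\omega^\infty$. Thus $\omega^\infty\ge_{st}\nu_s$ implies that $(1-s)^{|S_n|}\ge(1-p)^{|\partial_eS_n|}$ for all $n$, and hence $s=0$.

From now on $G$ is nonamenable, and balls and distances refer to $G$. Let $P$ be the symmetric stochastic matrix with $P(u,v)=1/\Delta$ for adjacent $u$ and $v$, with the remaining mass on the diagonal. Cheeger's inequality \cite[Theorem~6.7]{LP} states that its norm on $\ell^2(V)$ is at most $1-h_e^2/(2\Delta^2)$. Fix $r\ge1$ such that $Q:=P^r$ has norm at most $\frac14$, and write $Q(v,A):=\sum_{u\in A}Q(v,u)$. Then $Q(v,\cdot)$ is supported in $B_r(v)$, and
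\begin{equation}\label{eq:spectral}
\sum_{v\in A}Q(v,A)=\langle\1_A,Q\1_A\rangle\le\frac{|A|}4\qquad\text{for all finite }A\subset V.
\end{equation}
Let $H$ be the graph joining distinct vertices at distance at most $2r$, and let $d$ be the maximal size of a ball of radius $2r$.

Call a set $A$ \textbf{saturated} if it contains every $v$ with $Q(v,A)\ge\frac12$. The \textbf{hull} $\bar D$ of a set $D\subset V$ is the smallest saturated set containing $D^{+}:=\bigcup_{v\in D}B_r(v)$. It is obtained from $D^+$ by repeatedly adding a vertex $v$ that gives $Q(v,\cdot)$-mass at least $\frac12$ to the current set. Each vertex of $\bar D$ is reached in finitely many such steps, using only finitely many vertices of $D$.

\begin{lemma}\label{lem:hull}
The hull has the following properties.
\begin{enumerate}[\rm(i)]
\item If $D$ is finite, then $|\bar D|\le2d|D|$.
\item If $D$ is the set of closed sites of a site configuration $\omega$, then $V\setminus\bar D\subset\omega^\infty$.
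\item Suppose that $\dist(A_1,A_2)>2r$, and let $D_1\subset A_1$ and $D_2\subset A_2$. Then $\overline{D_1\cup D_2}=A_1\cup A_2$ if and only if $\bar D_1=A_1$ and $\bar D_2=A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A$ be obtained from $D^+$ in finitely many steps. Every added vertex $v$ has $Q(v,A)\ge\frac12$, so \eqref{eq:spectral} gives $\frac12(|A|-|D^+|)\le\frac14|A|$. Thus $|A|\le2|D^+|\le2d|D|$.

(ii) Suppose that some vertex outside $\bar D$, which is necessarily open, lies in a finite open cluster $C$. Let $A:=C\setminus\bar D$. For $v\in A$, the ball $B_r(v)$ is open and hence contained in $C$. As $\bar D$ is saturated, $Q(v,A)=1-Q(v,\bar D)>\frac12$. Since $A$ is finite and nonempty, this contradicts \eqref{eq:spectral}.

(iii) Either condition implies that $\bar D_i\subset A_1\cup A_2$ for $i=1,2$. Every vertex of $\bar D_i$ is joined to $D_i$ by jumps of length at most $r$ within $\bar D_i$, so in fact $\bar D_i\subset A_i$. Then no ball of radius $r$ meets both $\bar D_1$ and $\bar D_2$, so their union is saturated and equals $\overline{D_1\cup D_2}$. The equivalence follows.
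\end{proof}

Let $\omega$ be site percolation with $p\in[\frac12,1)$, and set $\theta:=(1-p)/p$. For $D\subset V$, let $x^D$ be the configuration equal to $2$ on $D$, to $1$ on $\bar D\setminus D$, and to $0$ elsewhere. Define
\[ w(x^D):=\theta^{|D|}\qquad\text{for finite }D, \]
and let $w$ vanish on all other configurations. By (iii), $w$ is a weight for $H$, and by (i), it is $\theta^{1/(2d)}$-small. Both $H$ and $w$ are preserved by the automorphisms of $G$. Given $0<\eps\le\frac1{6d}$, Theorem~\ref{thm:general} therefore applies once $p$ is close enough to $1$. Let $X$ be the resulting configuration.

To identify its law, take finite sets $\Lambda_k\uparrow V$ and let $w_k(x):=w(x)\1\{x^{-1}(2)\subset\Lambda_k\}$. This is an approximating sequence. If $D$ denotes the set of closed sites of $\omega$, then the law of $x^{D\cap\Lambda_k}$ is proportional to $w_k$, and $x^{D\cap\Lambda_k}\to x^D$ pointwise. Hence $X$ has the law of $x^D$. We may thus realize $\omega$ as the set $\{v:X_v\ne2\}$, and then $\supp X=\bar D$ almost surely.

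By (ii), $\omega^\infty\supset V\setminus\supp X$. Therefore $p_\inv(\omega^\infty)\ge1-\eps$, which proves Theorem~\ref{thm:perc-dom} for site percolation.

We next check that $\omega^\infty$ is finitary. If $X_v=0$, then $v\in\omega^\infty$. Otherwise, let $S$ be the $H$-component of $v$ in $\supp X$, which is finite. Every $G$-neighbor of $S$ outside $S$ lies outside $\supp X$, and hence in $\omega^\infty$. So $v\in\omega^\infty$ if and only if an open path within $S$ joins $v$ to a vertex that has a $G$-neighbor outside $S$. This is determined by $S$ and the values of $X$ on $S$. By Theorem~\ref{thm:general}(c), $2rR_v$ is a coding radius, which proves Theorem~\ref{thm:perc-ffiid}.

It remains to treat bond percolation in Theorem~\ref{thm:perc-dom}. Give each vertex $\Delta$ independent coins with success probability $\sqrt p$, one for each incident edge and the rest unassigned. Open an edge if both of its coins succeed, and open a vertex if all of its coins succeed. This couples bond percolation of parameter $p$ with site percolation of parameter $p^{\Delta/2}$, and every edge between two open vertices is open. Now start from the invariant coupling built above for site percolation of parameter $p^{\Delta/2}$, and sample the coins from their conditional law given the sites. The joint law remains invariant, and every infinite site cluster lies in an infinite bond cluster. Thus $p_\inv(\omega^\infty)\to1$ for bond percolation as well. \qed

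\section{Stochastic ordering of Ising measures}\label{sec:order}

This section contains the proof of Theorem~\ref{thm:order}.

\subsection{The amenable case}

Suppose that $\mu^+_{\beta_1}\ge_{st}\mu^+_{\beta_2}$, and let $S\subset V$ be finite. The event $\{\sigma_S\equiv+\}$ is increasing and the event $\{\sigma_S\equiv-\}$ is decreasing. Applying \eqref{eq:constant} to both gives
\[ |\log\Psi_S(\beta_1)-\log\Psi_S(\beta_2)|\le2(\beta_1+\beta_2)|\partial_eS|. \]
On the other hand, $-\frac{d}{d\beta}\log\Psi_S(\beta)$ is twice the mean of $N(\tau)$ when $\tau$ has law proportional to $e^{-2\beta N(\tau)}$. Conditioning on all spins but one shows that, for $\beta$ between $\beta_1$ and $\beta_2$, each edge contributes to $N$ with probability at least $\kappa:=(1+e^{2\Delta\max\{\beta_1,\beta_2\}})^{-1}$. As there are no isolated vertices, $S$ spans at least $\frac12(|S|-|\partial_eS|)$ edges. Therefore
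\[ \kappa|\beta_1-\beta_2|\,(|S|-|\partial_eS|)\le2(\beta_1+\beta_2)|\partial_eS|. \]
Taking $S=S_n$ and letting $n\to\infty$ shows that $\beta_1=\beta_2$. \qed

\subsection{The nonamenable case}

Fix $\beta_1>\beta_2\ge\beta_0$, and take $\eps:=\frac1{6\Delta}$ and $\eta:=\frac1{12\Delta}$. Theorem~\ref{thm:general} applies with this $\eps$ to the weight \eqref{eq:ising-weight} at both temperatures, since $e^{-2\beta_0h_e}=\Delta^{-8}\le\frac1{72\Delta^3}$. We use unprimed symbols for $\beta_1$ and primed symbols for $\beta_2$, and identify configurations with their supports. Thus $\pi_K$ and $\pi'_K$ are the measures on subsets of $K$ proportional to
\[ a(A):=e^{-2\beta_1|\partial_eA|}\eta^{-|A|}\qquad\text{and}\qquad a'(A):=e^{-2\beta_2|\partial_eA|}\eta^{-|A|}. \]
These are ferromagnetic Ising measures with an external field. They therefore satisfy the FKG inequality \cite{FKG}: any two increasing functions of $A$ are nonnegatively correlated.

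\begin{lemma}\label{lem:order}
For all finite $K\subset K'\subset V$, we have $\pi_K\le_{st}\pi'_{K'}$.
\end{lemma}

\begin{proof}
The measure $\pi'_K$ is $\pi'_{K'}$ conditioned on the decreasing event $\{A\subset K\}$, so $\pi'_K\le_{st}\pi'_{K'}$ by FKG. It remains to show that $\pi_K\le_{st}\pi'_K$.

Set $t:=\beta_1-\beta_2$ and $g(S):=|\partial_eS|-h_e|S|\ge0$. Take a sample from $\pi'_K$, keep each of its components $S$ independently with probability $e^{-2tg(S)}$, and let $M$ be the union of the kept components. Clearly $M\le_{st}\pi'_K$. A kept component carries the weight $a'(S)e^{-2tg(S)}=a(S)e^{2th_e|S|}$, and a deleted one carries the weight $c(S):=a'(S)(1-e^{-2tg(S)})\ge0$. Hence
\[ \P(M=A)\propto\pi_K(A)f(A),\qquad\text{where}\quad f(A):=e^{2th_e|A|}\,\Theta(A),\quad \Theta(A):=\sum_{\mathcal S}\prod_{S\in\mathcal S}c(S). \]
Here $\mathcal S$ ranges over the collections of nonempty connected subsets of $K$ that are at distance at least $2$ from each other and from $A$. If $f$ is increasing, then FKG gives $\pi_K\le_{st}M$, and we are done.

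Let $v\in K\setminus A$. Separating from each $\mathcal S$ the members within distance $1$ of $v$, we get
\[ \Theta(A)\le\Theta(A\cup\{v\})\prod_{S}(1+c(S))\le\Theta(A\cup\{v\})\exp\Big(\sum_Sc(S)\Big), \]
where $S$ ranges over the finite connected sets that meet $B_1(v)$. Using $1-e^{-y}\le y$ and then $ye^{-y}\le1$, we have
\[ c(S)\le2t\,g(S)e^{-2\beta_2g(S)}\big(e^{-2\beta_2h_e}/\eta\big)^{|S|}\le\frac t{\beta_2}\big(12\Delta^{-7}\big)^{|S|}. \]
Since $\Delta\ge3$ and $\beta_2h_e\ge1$, it follows that
\[ \sum_Sc(S)\le\frac t{\beta_2}(\Delta+1)\sum_{n\ge1}\big(12\Delta^{-5}\big)^n\le\frac t{\beta_2}\le th_e. \]
Thus $\Theta(A)\le e^{th_e}\Theta(A\cup\{v\})$, and so $f(A)\le f(A\cup\{v\})$.
\end{proof}

\begin{proof}[Proof of the second item of Theorem~\ref{thm:order}]
Carry out the construction of Section~\ref{sec:construction} at both temperatures with the same $\xi$, up to the sets $Z$ and $Z'$. By Lemma~\ref{lem:order} and \eqref{eq:q}, we have $q_v(K)\le q'_v(K')$ whenever $K\subset K'$. The active clusters are the same at both temperatures, and induction in time within each cluster shows that $Z\subset Z'$.

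We perform the last step jointly. Independently on each component $K'$ of $Z'$, sample a pair of sets from a monotone coupling of $\pi'_{K'}$ and $\pi_{Z\cap K'}$. By Lemma~\ref{lem:order}, these couplings form a nonempty compact convex set. We use its unique element of least Euclidean norm, so that the choice commutes with automorphisms. Taking unions over all $K'$ gives an invariant pair of random sets $A\subset A'$.

By the product structure of $\pi$, given $(Z,Z')$, the set $A$ consists of independent samples from $\pi_K$ on the components $K$ of $Z$. The same holds for $A'$, $\pi'$ and $Z'$. By Section~\ref{sec:ising}, $A$ and $A'$ are therefore distributed as the sets of minuses under $\mu^+_{\beta_1}$ and $\mu^+_{\beta_2}$, respectively. Their complements give the required coupling.
\end{proof}

\section{Open problems}\label{sec:open}

Our arguments need $p$ close to $1$ or $\beta$ large, so they do not address the questions in \cite[Section~5]{RS} about the whole supercritical phase. We add one quantitative question. The factor $\log\Delta$ in $\beta_0$ comes from counting connected sets, whereas on regular trees the plus states are stochastically ordered as soon as $\beta>\beta_c$ \cite{LS}, and there $\beta_c$ is of order $1/h_e$.

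\begin{question}
Is there an absolute constant $C$ such that Theorems~\ref{thm:order} and~\ref{thm:ising-ffiid} hold with $\beta_0=C/h_e$?
\end{question}

\end{document}
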